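\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
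\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Eev}{E_{\mathrm{ev}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\spn}{span}

\title{Stable Wall Boundary Conditions with Arbitrary Orders of Accuracy\\ for Moment Systems of the Linearized Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the absence of boundaries, moment equations can approximate the Boltzmann equation to any order in the Knudsen number $\eps$. The known stable wall conditions lose this accuracy, because they do not reproduce the slip and jump coefficients of the kinetic equation. This paper removes the loss for the time-dependent linearized hard-sphere equation in a three-dimensional channel with plane Maxwell walls. For every $N$, we construct a finite rotation-invariant moment system and a maximal dissipative, mass-conserving boundary condition, such that the error outside the Knudsen layers is $O(\eps^N)$. The boundary condition contains no derivative of the unknowns, and neither the moments nor the boundary matrices depend on $\eps$. The Knudsen layers and the distribution function at the wall are recovered to the same order from the wall values of the moments.
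\end{abstract}

\section{Introduction}

Slow flows of a rarefied gas are described by the linearized Boltzmann equation. When the Knudsen number $\eps$ is small, one would like to replace it by a finite system of equations in space and time. In microchannels, most rarefaction effects originate at the walls, so the boundary conditions of such a system matter as much as its equations.

Away from walls, the reduction is well understood. The Burnett equations of the Chapman--Enskog theory are unstable \cite{Bobylev}, whereas the Galerkin systems introduced by Grad \cite{Grad} inherit the energy inequality of the linearized kinetic equation. Moments adapted to the collision operator give super-Burnett accuracy for general molecules \cite{CTY,LWYC}, and the construction of \cite{CLLW} reaches every order.

Boundary conditions for equations beyond the Navier--Stokes level have been a standing difficulty; see \cite{Struchtrup,Torrilhon}. Near a wall, the solution has a Knudsen layer, which does not lie in any finite moment space. The layer acts on the interior flow through slip and jump coefficients of all orders. Sone's theory \cite{Sone,TakataHattori} computes the first of them and leads to a hierarchy of problems, one for each power of $\eps$. For the Navier--Stokes equations, closed conditions with the correct first-order coefficients are derived in \cite{Coron,Aoki}.

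For moment systems, wall conditions were proposed in \cite{Grad,GuEmerson,TorrilhonStruchtrup}. Conditions that guarantee an energy inequality were developed in \cite{RanaStruchtrup,SarnaTorrilhon,CTY,LWYC,HLLC}, and a related five-field model is treated in \cite{Baidoo}. In these works the order of accuracy refers to the interior equations. The slip coefficients generated by such conditions are approximations of the kinetic ones, which improve as more moments are used \cite{LiYang,LiYangZhou}, and a few of them can be fitted. An error in the first coefficient already causes an error of order $\eps$ in the whole channel. To our knowledge, no stable closed model with walls has been shown to reproduce the terms beyond second order. The question is thus whether a finite moment system can be stable and accurate to a prescribed order at the same time.

This work answers the question affirmatively for the linearized equation and plane walls. We do not obtain the boundary condition by projecting the kinetic one. We list the wall values that the moment system would need in order to have exactly the kinetic interior solution up to order $N$, and require the boundary condition to admit them. This is compatible with stability if the entropy flux has the correct sign on their span. The main task is to choose the moments so that it does. Curved walls and the nonlinear equation are not treated.

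Several ingredients are known. The moments responsible for interior accuracy are generated by multiplication by the velocity and inversion of the collision operator, as in \cite{CTY,LWYC,CLLW}. The half-space theory and its eight-dimensional fluid part are classical \cite{BCN,CGS,GMP,LiuYu}; we include proofs because we need bounds that are uniform in the moment space. Solving an interpolation problem by extending a negative subspace of an indefinite inner product space is the method of Ball and Helton \cite{BallHelton}.

Section \ref{sec:background} introduces the kinetic problem and the class of models. The theorems are stated in Section \ref{sec:results}, and Section \ref{sec:applications} gives two applications. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:conclusion} concludes the paper.

\section{The linearized Boltzmann equation and moment systems in a channel}
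\label{sec:background}

\subsection{Boltzmann equation}
Let $\Omega=\T^2\times(0,1)$, $0<\eps\le1$ and $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. We consider
\begin{equation}\label{eq:Boltz}
\partial_tf+v\cdot\nabla_xf+\frac1\eps Lf=h,\qquad x\in\Omega,\quad v\in\R^3,
\end{equation}
where $L$ is the linearized hard-sphere operator on $H=L^2(M\rd v)$. The inner product of $H$ is $\ip{\cdot,\cdot}$. We use the following standard properties \cite{CIP}.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item $L=\nu-K$, where $K$ is compact and self-adjoint on $H$. The function $\nu(|v|)$ is continuous, strictly increasing and comparable to $1+|v|$.
\item $L$ commutes with the action of the orthogonal group $O(3)$.
\item\label{P:gap} The kernel of $L$ is $\cN=\spn\{1,v_1,v_2,v_3,|v|^2\}$. With $X=L^2(\nu M\rd v)$, there is $c>0$ such that $\ip{Lg,g}\ge c\operatorname{dist}_X(g,\cN)^2$.
\end{enumerate}
Both $L$ and multiplication by $v_i$ map $X$ boundedly to its dual $X^*=L^2(\nu^{-1}M\rd v)$. A function is called \emph{finite} if its images under $O(3)$ span a finite-dimensional space. Finite functions are dense in $X$.

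\subsection{Wall condition}
Let $\sigma$ be the reflection $v_3\mapsto-v_3$, and let $Y=L^2(|v_3|M\rd v)\supset X$. On $Y$ we define the symmetric \emph{flux form} and an antisymmetric form by
\[
[g,\tilde g]=\ip{v_3g,\tilde g},\qquad \omega(g,\tilde g)=[g,\sigma\tilde g].
\]
A subspace is called nonpositive if $[g,g]\le0$ on it, and similarly for the other signs. Fix an accommodation coefficient $\alpha\in(0,1]$. Let $\bB$ be the space of all $g\in Y$ such that
\[
[g,1]=0,\qquad g-\rho=(1-\alpha)\,\sigma(g-\rho)\quad\text{on }\{v_3>0\}
\]
for some constant $\rho$, called the \emph{density} of $g$. Maxwell's boundary condition reads
\begin{equation}\label{eq:Maxwell}
f-m_0\in\bB\quad\text{at }x_3=0,\qquad \sigma(f-m_1)\in\bB\quad\text{at }x_3=1,
\end{equation}
where $m_0,m_1$ are $\cN$-valued functions of $(t,x_1,x_2)$ that give the velocity and temperature of the walls. Subtracting the densities, one finds for $g,\tilde g\in\bB$
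\begin{equation}\label{eq:B}
[g,g]=-\alpha(2-\alpha)\int_{v_3<0}|v_3|(g-\rho)^2M\rd v,\qquad \omega(g,\tilde g)=0 .
\end{equation}

We call the data $(h,m_0,m_1)$ \emph{admissible} if they take values in $\cN$, are smooth and bounded with all their derivatives, and vanish for $t\le0$, and if $h$ vanishes in a fixed neighborhood of the walls. All solutions are taken to vanish for $t\le0$. Derivatives in $(t,x_1,x_2)$ are called \emph{tangential}, and we write
\[
D=(D_0,D_1,D_2)=\eps(\partial_t,\partial_{x_1},\partial_{x_2}).
\]

\subsection{Moment models}
\begin{definition}\label{def:model}
A \emph{stable wall model} is a triple $(V,\bB_V,\sG)$, independent of $\eps$, such that
\begin{enumerate}
\item $V$ is a finite-dimensional $O(3)$-invariant space with $\cN\subset V\subset X$;
\item $\bB_V$ is a maximal nonpositive subspace of $V$, and $1\in\bB_V$;
\item $\sG$ is a polynomial in three variables whose coefficients are linear maps $\cN\to V$, with $\sG(0)m=m$ and $[\sG m,1]=[m,1]$.
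\end{enumerate}
Its solution is the $V$-valued function $u(t,x)$ satisfying
\begin{gather}
\ip{\partial_tu+v\cdot\nabla_xu+\eps^{-1}Lu-h,\ \phi}=0\qquad\text{for all }\phi\in V,\label{eq:moment}\\
u-\sG(D)m_0\in\bB_V\quad\text{at }x_3=0,\qquad \sigma u-\sG(D)\sigma m_1\in\bB_V\quad\text{at }x_3=1.\label{eq:momentBC}
\end{gather}
\end{definition}

System \eqref{eq:moment} is symmetric hyperbolic and contains the five conservation laws. Condition \eqref{eq:momentBC} is a constant linear relation among the wall moments, and only the given wall data are differentiated. By maximality, $\bB_V$ contains every $g\in V$ with $[g,V]=0$, so the condition involves only the fluxes $[u,\phi]$. Since $[1,1]=0$, the Cauchy--Schwarz inequality gives $[\bB_V,1]=0$. Hence the mass flux through the wall is the same as in \eqref{eq:Maxwell}. We equip $V$ with the norm of $X$ and write $V^*$ for its dual.

\begin{proposition}\label{prop:stability}
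For admissible data, each of the problems \eqref{eq:Boltz}\eqref{eq:Maxwell} and \eqref{eq:moment}\eqref{eq:momentBC} has a unique solution whose tangential derivatives of all orders lie in $L^2((0,t)\times\Omega;X)$ for every $t$. If a function $w$ of this class solves either problem with homogeneous boundary conditions and right-hand side $r$, then
\begin{equation}\label{eq:stability}
\|w\|_{L^2((0,t)\times\Omega;X)}\le C(1+t)\,\|r\|_{L^2((0,t)\times\Omega)} .
\end{equation}
Here $r$ is measured in $X^*$ or $V^*$ respectively, and $C$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
In this class, the equation gives $v_3\partial_{x_3}w\in L^2$ with values in $X^*$ or $V^*$. So the traces exist, in $Y$ or as fluxes, and Green's formula holds. The boundary terms have a sign. If $w^\perp$ is the part of $w$ orthogonal to $\cN$, then \ref{P:gap} yields
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|w\|_{L^2(\Omega;H)}^2+c\|w^\perp\|^2_{L^2(\Omega;X)}\le C\|r\|_{L^2(\Omega)}\big(\|w^\perp\|_{L^2(\Omega;X)}+\|w\|_{L^2(\Omega;H)}\big).
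\]
This implies \eqref{eq:stability} and uniqueness.

For existence, subtract a smooth lift of the wall data, and note that tangential derivatives commute with both problems. Symmetric hyperbolic systems with maximal dissipative boundary conditions and a boundary matrix of constant rank are well posed in $L^2$ \cite{LaxPhillips,Rauch}. For \eqref{eq:Boltz}, fix a Fourier mode in $(x_1,x_2)$ and first omit $K$. Integration along characteristics reduces the resolvent equation to a fixed point problem for the incoming traces. It is a strict contraction in $Y$, by \eqref{eq:B} and because $\nu/|v_3|$ is bounded below. The operator $K$ is a bounded perturbation, and \eqref{eq:stability} allows us to sum over the modes.
\end{proof}

\section{Main results}
\label{sec:results}

\subsection{Accuracy outside the Knudsen layers}
Let $\Omega_\delta=\T^2\times(\delta,1-\delta)$. The constant $\gamma>0$ below depends only on $L$ and is fixed in Lemma \ref{lem:solve}.

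\begin{theorem}\label{thm:main}
For every integer $N\ge1$ there is a stable wall model with the following property. For all admissible data there is a constant $C$ such that, for all $0<\eps\le1$, $t\ge0$ and $0\le\delta<1/2$,
\[
\|f(t)-u(t)\|_{L^2(\Omega_\delta;H)}\le C(1+t)^3\big(\eps^N+e^{-\gamma\delta/\eps}\big).
\]
\end{theorem}

Thus the error is $O(\eps^N)$ at distances larger than $(N/\gamma)\,\eps|\log\eps|$ from the walls. This region includes nearly all of the viscous and thermal layers, whose width is $\sqrt\eps$. Since the growth in $t$ does not depend on $N$, any order of accuracy can be obtained on any time interval of length $\eps^{-k}$.

\subsection{Accuracy up to the wall}
For a function of $z>0$ with values in a Hilbert space $Z$, put $\|\Phi\|_{\gamma,Z}=\|e^{\gamma z}\Phi\|_{L^2(\R_+;Z)}$. The space of \emph{layers} is
\[
\bD=\{\Phi:\ \|\Phi\|_{\gamma,X}+\|v_3\partial_z\Phi\|_{\gamma,X^*}<\infty\}.
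\]
The model does not resolve the Knudsen layer, but its wall values determine it.

\begin{theorem}\label{thm:wall}
For the model of Theorem \ref{thm:main} there are linear maps $\cK:V\to\bD$ and $\cR:V\to Y$, depending only on the fluxes of their argument, and polynomials $\cK'$, $\cR'$ whose coefficients map $\cN$ to $\bD$, $Y$, all independent of $\eps$, with the following property. Let
\[
k_0=\big(\cK\,u|_{x_3=0}+\cK'(D)m_0\big)(x_3/\eps),
\]
and let $k_1$ be the mirror image of this expression at the upper wall. Then
\[
\|(f-u-k_0-k_1)(t)\|_{L^2(\Omega;H)}+\big\|\big(f-\cR u-\cR'(D)m_0\big)(t)\big|_{x_3=0}\big\|_{L^2(\T^2;Y)}\le C(1+t)^3\eps^N .
\]
\end{theorem}

In particular, the stress and the heat flux at the wall are obtained with error $O(\eps^N)$.

\begin{remark}
The space $V$ has three parts. The first makes the interior expansion exact to the required order. The second approximates finitely many layer profiles, to a precision that depends on $N$ but not on $\eps$. The third consists of functions supported on thin spherical shells in velocity. These are excited only near the wall, and they supply the strict dissipation that absorbs the error of the second part.
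\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Slip and jump coefficients}
Consider steady solutions in the half-space $z=x_3/\eps>0$ that depend only on $z$, with $h=0$ and $m_0=0$. If such a solution is the sum of an affine function of $z$ and a layer, we call the affine function its \emph{far field}. The viscous slip and temperature jump coefficients relate the values of the far fields at $z=0$ to their slopes.

\begin{corollary}\label{cor:slip}
The model constructed for Theorem \ref{thm:main} has exactly the same far fields as the Boltzmann equation. In particular, its slip and jump coefficients are the kinetic ones.
\end{corollary}

The proof is given in Section \ref{sec:proofcor}.

\subsection{Initial value problems}
An initial local Maxwellian creates an initial layer. The order of accuracy is retained after averaging in time.

\begin{corollary}
Let $f$ and $u$ solve the two problems with $h=m_0=m_1=0$ and the same initial value $f_0\in C_c^\infty(\Omega;\cN)$, and extend them by zero to $t<0$. For every $\varphi\in C_c^\infty(0,\infty)$, the time convolution $\varphi*(f-u)$ satisfies the estimate of Theorem \ref{thm:main}.
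\end{corollary}

\begin{proof}
The functions $\varphi*f$ and $\varphi*u$ are the solutions for the admissible data $(\varphi(t)f_0,0,0)$.
\end{proof}

\section{Proofs of theorems}
\label{sec:proofs}

Section \ref{sec:lemmas} collects facts about half-space problems, and Section \ref{sec:formal} expands the kinetic solution near a wall. The model is constructed in Sections \ref{sec:aux} and \ref{sec:construction}, and its error is estimated in Section \ref{sec:error}. A prime on a function of $z$ denotes $\partial_z$.

\subsection{Some lemmas on half-space problems}
\label{sec:lemmas}
Let $\cN_0=\spn\{v_1,v_2,|v|^2-5\}$. This is the set of $m\in\cN$ with $[m,\cN]=0$. Taking $L^{-1}$ with values in $\cN^\perp$, we define
\[
E_1=L^{-1}(v_3\cN_0),\qquad E=\cN\oplus E_1,\qquad X_0=\{g\in X:\ [g,E]=0\}.
\]
The space $E$ has dimension $8$, consists of finite functions and is invariant under $\sigma$. Its even part is $\Eev=\spn\{1,v_1,v_2,|v|^2\}$. Define $J:E\to E$ by $J=0$ on $\cN$ and $JL^{-1}(v_3\phi)=-\phi$. Then
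\begin{equation}\label{eq:J}
J^2=0,\qquad Le=-v_3Je\quad(e\in E),\qquad \ip{LE,X_0}=0 .
\end{equation}

\begin{lemma}\label{lem:split}
The flux form has signature $(4,4)$ on $E$. We have $X=E\oplus X_0$, and $L$ is coercive on $X_0$. Every $r\in X^*$ is uniquely of the form $v_3e+Lg$ with $e\in E$ and $g\in X_0$. If $r$ is finite, so is $g$.
\end{lemma}

\begin{proof}
Suppose that $e=m+L^{-1}(v_3\phi)$ satisfies $[e,E]=0$. Testing with $\phi$ gives $\phi=0$. Testing with $\cN$ gives $m\in\cN_0$, and testing with $L^{-1}(v_3m)$ gives $m=0$. So the form is nondegenerate on $E$. It vanishes on the four-dimensional space $\Eev$, which determines the signature. The projection onto $X_0$ along $E$ is bounded and annihilates $\cN$, so coercivity follows from \ref{P:gap}. By \eqref{eq:J}, the equation $r=v_3e+Lg$ means $[e,\cdot]=\ip{r,\cdot}$ on $E$ and $\ip{Lg,\cdot}=\ip{r,\cdot}$ on $X_0$. Each has a unique solution. If $r$ is finite, then so is $Lg$, and hence $g$.
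\end{proof}

\begin{lemma}\label{lem:solve}
There are $C$ and $0<\gamma\le\frac12\inf\nu/|v_3|$ with the following property. Let $V$ be any closed space with $E\subset V\subset X$, and let $\|r\|_{\gamma,V^*}<\infty$. Then the equation $v_3\Psi'+L\Psi=r$ in $V^*$ has a $V$-valued solution on $\R_+$ with $\|\Psi\|_{\gamma,X}\le C\|r\|_{\gamma,V^*}$. If $\ip{r,E}=0$ and $r$ is extended by zero, then $\Psi$ extends to a solution on $\R$ with $e^{\gamma|z|}\Psi\in L^2(\R;X)$.
\end{lemma}

\begin{proof}
Write $\Psi=e+g$ with $e\in E$ and $g\in V\cap X_0$. By \eqref{eq:J} the two components decouple. The first solves $e'=Je+\tilde r$, where $[\tilde r,\cdot]=\ip{r,\cdot}$ on $E$. We take $e(z)=-\int_z^\infty\exp((z-y)J)\tilde r(y)\rd y$. For small $\gamma$, the form $\zeta v_3+L$ is uniformly coercive on the complexification of $X_0$ in the strip $|\operatorname{Re}\zeta|\le\gamma$. Its inverse on $V\cap X_0$ is therefore holomorphic and bounded there, uniformly in $V$. The two-sided Laplace transform and Plancherel's theorem give $g$.
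\end{proof}

The inequality $|v_3||\Phi(0,v)|^2\le2\int_0^\infty|\Phi|\,|v_3\Phi'|\rd z$ shows that layers have traces in $Y$. We call $\Phi\in\bD$ \emph{homogeneous} if $v_3\Phi'+L\Phi=0$, and we denote by $\bS$ the space of traces of homogeneous layers.

\begin{lemma}\label{lem:range}
\begin{enumerate}[label=(\alph*)]
\item $Y=E\oplus\bS\oplus\sigma\bS$. The three spaces are mutually orthogonal for the flux form, which is positive definite on $\bS$.
\item For every $b\in Y$ there is $p\in\Eev\oplus\bS$ such that $b+p=(1-\alpha)\sigma(b+p)$ on $\{v_3>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $E$-component of a homogeneous layer $\Phi$ solves $e'=Je$. It is thus a polynomial, and hence zero. So $[\bS,E]=0$, and $[\Phi(0),\Phi(0)]=2\int\ip{L\Phi,\Phi}\rd z$ is positive unless $\Phi=0$. For two homogeneous layers, $\omega(\Phi,\tilde\Phi)$ is independent of $z$ and therefore vanishes. This gives $[\bS,\sigma\bS]=0$.

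Now let $b\in Y$ with $[b,E]=0$. The function $b\,e^{-\nu z/|v_3|}$ lies in $\bD$. Its $X_0$-component $\Phi_1$ also lies in $\bD$ and has trace $b$. The function $r=v_3\Phi_1'+L\Phi_1$ annihilates $E$. Let $\Phi_2$ be the corresponding solution on $\R$ from Lemma \ref{lem:solve}, with $V=X$. Then $\Phi_1-\Phi_2$ and $\sigma\Phi_2(-z)$ are homogeneous layers. Hence $b\in\bS+\sigma\bS$.

(b) The space $\Eev\oplus\bS$ is nonnegative. It has the negative definite complement $E_-\oplus\sigma\bS$, where $E_-\subset E$ is negative definite of dimension $4$. So it is maximal nonnegative. Write $Y=Y_+\oplus Y_-$ according to the sign of $v_3$. A nonnegative subspace is the graph of a contraction $R$ from a subspace of $Y_+$ to $Y_-$, and maximality forces $R$ to be defined on all of $Y_+$. Since $\alpha>0$, the operator $I-(1-\alpha)\sigma R$ is invertible on $Y_+$, which proves (b).
\end{proof}

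Put $v_0=1$ and $\Lambda=\spn\{v_0,v_1,v_2\}$. For $\ell\in\Lambda$, define $g_\ell\in X_0$ by $\ell-Lg_\ell\in v_3E$.

\begin{lemma}\label{lem:ell}
If $\ell\in\Lambda$ is nonzero, then $g_\ell\notin\bS$. Moreover, every linear form on $\Lambda$ can be written as $\ell\mapsto\int_0^\infty\ip{\Phi,\ell}\rd z$ with a homogeneous layer $\Phi$.
\end{lemma}

\begin{proof}
Let $\ell\ne0$. We have $g_\ell\ne0$, because $\ell/v_3\notin H$. The uniqueness in Lemma \ref{lem:split} gives $\sigma g_\ell=g_\ell$. By Lemma \ref{lem:range}(a), $g_\ell=s+\sigma s$ with $0\ne s\in\bS$, so $g_\ell\notin\bS$. The homogeneous layer $\Phi$ with trace $s$ takes values in $X_0$, and
\[
\int_0^\infty\ip{\Phi,\ell}\rd z=\int_0^\infty\ip{L\Phi,g_\ell}\rd z=[s,g_\ell]=[s,s]>0 .
\]
So no nonzero $\ell$ is annihilated by all the forms in question.
\end{proof}

\subsection{Formal solutions near a wall}
\label{sec:formal}
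From now on $n=N+2$. In the variable $z=x_3/\eps$, equation \eqref{eq:Boltz} is
\[
\cT f=\eps h,\qquad \cT=v_3\partial_z+L+\xi,\qquad \xi=D_0+v_1D_1+v_2D_2 .
\]
Until Section \ref{sec:error}, the $D_i$ are indeterminates. A \emph{series} is a polynomial $\cF=\sum_{|\beta|<n}\cF_\beta D^\beta$, and products and identities of series are understood modulo terms of degree $\ge n$. Let $\mathfrak R$ be the ring of scalar series and $\mathfrak m$ its maximal ideal. Since $L+\xi$ is symmetric and commutes with $\sigma$,
\begin{equation}\label{eq:Green}
\partial_z\,\omega(g,\tilde g)=\ip{\cT g,\sigma\tilde g}-\ip{\sigma g,\cT\tilde g}.
\end{equation}

\begin{lemma}\label{lem:bulk}
There are unique series $\cU:E\to X$ and $\cA:E\to E$ with $\cU_0=I$, $\cA_0=J$ and $\cU_\beta E\subset X_0$ for $\beta\ne0$, such that
\begin{equation}\label{eq:U}
v_3\,\cU\cA+(L+\xi)\,\cU=0 .
\end{equation}
There are also series $\cP:\cN\to X$ and $\cQ:\cN\to E$ in the four variables $(D,\partial_z)$ with $\cT\cP+v_3\,\cU\cQ=I$. The coefficients of $\cU$ and $\cP$ take finite functions as values. The series $\cU$ commutes with $\sigma$, and the coefficient of $D_i$ in $\cU1$ is $-g_{v_i}$.
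\end{lemma}

\begin{proof}
The constant term of \eqref{eq:U} is \eqref{eq:J}. For $\beta\neq0$, the equation prescribes $v_3\cA_\beta+L\,\cU_\beta+v_3\,\cU_\beta J$ in terms of lower coefficients. Since $J\cN=0$ and $JE\subset\cN$, Lemma \ref{lem:split} solves it first on $\cN$ and then on $E_1$. Likewise, $L\cP_\beta+v_3\cQ_\beta$ is prescribed by lower coefficients. The pair $(\sigma\cU\sigma,-\sigma\cA\sigma)$ also solves \eqref{eq:U}, so $\sigma\cU\sigma=\cU$. The last claim is the linear part of \eqref{eq:U} applied to $1$.
\end{proof}

The formal solutions that satisfy the wall condition are parametrized by the wall data $m\in\cN$ and by $a=(\rho,\kappa)\in\bA:=\R\times E_1$. Here $\kappa$ encodes the two shear rates and the normal temperature gradient.

\begin{lemma}\label{lem:wall}
There are series $\cC:\bA\times\cN\to E$ and $\Phi:\bA\times\cN\to\bD$ with $\cT\Phi=0$ such that, for $\cF=\cU\cC+\Phi|_{z=0}$:
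\begin{enumerate}[label=(\alph*)]
\item if $\kappa=0$, then $\cC_0(a,m)=\rho+m$ and $\Phi_0(a,m)=0$; in general $\cC_0(a,m)-\kappa\in\cN$;
\item every coefficient of $\cF(a,m)-\rho-m$ lies in $\bB$ and has density $0$;
\item $\omega(\cU\,\cdot\,,\Phi|_{z=0}\,\cdot\,)=0$ and $\omega(\Phi|_{z=0}\,\cdot\,,\Phi|_{z=0}\,\cdot\,)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) defines the constant terms for $\kappa=0$. We construct each remaining coefficient by induction, on a basis of the parameters. Lemma \ref{lem:solve} provides a layer $\Phi_\beta$ that satisfies $\cT\Phi=0$ at order $\beta$. Provisionally set $\cC_\beta=0$ if $\beta\ne0$, and $\cC_0=\kappa$ on $E_1$. Adding a multiple of $v_3$ to $\cC_\beta$ makes $[\cF_\beta,1]=0$. Then add to $\cC_\beta$ and $\Phi_\beta$ the element of $\Eev$ and the homogeneous layer given by Lemma \ref{lem:range}(b). They carry no mass flux, so (b) holds.

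For $e\in E$, the series $\cU\exp(z\cA)e$ is annihilated by $\cT$. Its coefficients are polynomials in $z$, because $J$ is nilpotent. By \eqref{eq:Green}, the pairings in (c) extend to functions that are constant in $z$ and decay, so they vanish.
\end{proof}

Let $\bJ$ be the space of \emph{jets} $\lambda=(\lambda_\beta)_{|\beta|<n}$ with $\lambda_\beta\in\bA$. For a series of linear maps on $\bA$ we write
\[
\cF^\lambda=\sum_\beta\cF_\beta\lambda_\beta ,
\]
and for a series on $\bA\times\cN$ we first set $m=0$. Let $\lambda^0$ be the jet whose only nonzero entry is $\rho=1$ at $\beta=0$. Let $\bJ'$ consist of the jets for which this entry is zero. Then $\cF^{\lambda^0}=1$. By \eqref{eq:B}, the quadratic form
\[
q_0(\lambda)=[\cF^\lambda,\cF^\lambda]
\]
is nonpositive on $\bJ'$, with null space $Z_0=\{\lambda\in\bJ':\cF^\lambda=0\}$.

We do not know whether $Z_0=0$, so a small perturbation could destroy the sign of $q_0$. The next lemma is a substitute. Let $\fM$ be the $\mathfrak R$-module of series $\mu:\bA\to\R$ with $\mu^{\lambda^0}=0$. As a vector space it is dual to $\bJ'$. Let $\fS_0\subset\fM$ be the annihilator of $Z_0$.

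\begin{lemma}\label{lem:generate}
The space $\fS_0$ generates the module $\fM$.
\end{lemma}

\begin{proof}
Since $\mathfrak m$ is nilpotent, it suffices to show $\fS_0+\mathfrak m\fM=\fM$. So let $\lambda\in Z_0$ be annihilated by $\mathfrak m\fM$. Its only possibly nonzero entries are $\kappa$ at $\beta=0$ and the three entries $\rho_0,\rho_1,\rho_2$ with $|\beta|=1$. Put $\ell=\sum\rho_iv_i\in\Lambda$. Since $\Phi_0$ vanishes for $\kappa=0$, the layer $\Phi^\lambda$ is homogeneous. By Lemma \ref{lem:bulk},
\[
0=\cF^\lambda=\cC^\lambda-g_\ell+\Phi^\lambda(0).
\]
Lemma \ref{lem:range}(a) gives $\cC^\lambda=0$ and $g_\ell\in\bS$. Hence $\ell=0$ by Lemma \ref{lem:ell}, and then $\kappa=0$ by Lemma \ref{lem:wall}(a).
\end{proof}

\subsection{Moments on spherical shells}
\label{sec:aux}
Let $\Sigma_\varrho$ be the sphere $|v|=\varrho$ with its normalized surface measure. Let $W\subset L^2(\Sigma_1\cup\Sigma_2\cup\Sigma_3)$ be the $O(3)$-invariant space spanned by
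\[
\mathbf 1_{\Sigma_1},\qquad v_i\mathbf 1_{\Sigma_1\cup\Sigma_2}\quad(i=1,2,3),\qquad p(v)\mathbf 1_{\Sigma_3}\quad(\deg p\le2).
\]
In this subsection $\ip{\cdot,\cdot}$, $[\cdot,\cdot]$ and $\omega$ refer to this $L^2$ space. We study the Galerkin equation
\begin{equation}\label{eq:block}
\ip{v_3\Theta'+(\nu+\xi)\Theta,\ \phi}=0\qquad\text{for all }\phi\in W .
\end{equation}

Choose a basis of $W$ of eigenvectors, $[\theta,\cdot]=\tau\ip{\nu\theta,\cdot}$ on $W$. Those with $\tau>0$ give solutions $\theta e^{-z/\tau}$ for $\xi=0$, and $1/\tau\ge2\gamma$. We call a sum of such exponentials times polynomials a \emph{decaying} function. Write $W=W_+\oplus W_0\oplus W_-$, orthogonally for the flux form, according to the sign of $\tau$. In the eigenbasis, each order of \eqref{eq:block} consists of scalar equations $\tau y'+y=r$. Hence for each $w\in W_+$ there is a series $\Theta_w$ of decaying functions that solves \eqref{eq:block} and satisfies
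\[
\Theta_w|_{z=0}\in w+\mathsf r\,w+W_0 ,
\]
where $\mathsf r$ is a series of linear maps $W_+\to W_-$.

\begin{lemma}\label{lem:reflect}
The matrix entries of $\mathsf r$, together with $1$, generate the algebra $\mathfrak R$.
\end{lemma}

\begin{proof}
It suffices to show that their linear parts span $\mathfrak m/\mathfrak m^2$. Suppose that $\sum_ib_i\,\partial_{D_i}\mathsf r(0)=0$, and put $\ell=\sum b_iv_i\in\Lambda$. Let $\theta,\tilde\theta$ be eigenvectors with $\tau,\tilde\tau>0$. The function $\Theta^{(1)}=\sum b_i\partial_{D_i}\Theta_\theta|_{D=0}$ has trace in $W_0$ and solves the equation with $\xi=0$ and right-hand side $-\ell\theta e^{-z/\tau}$. Integrating the analogue of \eqref{eq:Green} for $\Theta^{(1)}$ and $\tilde\theta e^{-z/\tilde\tau}$ gives
\begin{equation}\label{eq:orth}
\ip{\ell\theta,\sigma\tilde\theta}=0 .
\end{equation}

On $\Sigma_3$ put $y=v/3$, $\theta=y_3(y_3+\sqrt{3/5})$ and $\tilde\theta=y_i(y_3+\sqrt{1/5})$ with $i\in\{1,2\}$. The functions $(y_3-\sqrt{3/5})\theta$ and $(y_3-\sqrt{1/5})\tilde\theta$ are spherical harmonics of degree $3$, hence orthogonal to $W$. So $\theta,\tilde\theta$ are eigenvectors with positive eigenvalues, and \eqref{eq:orth} becomes
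\[
3b_i\big(\sqrt{1/5}-\sqrt{3/5}\big)\ip{y_i^2y_3^2,\mathbf 1_{\Sigma_3}}=0 .
\]
Thus $b_1=b_2=0$.

The span of $\mathbf 1_{\Sigma_1}$ and $v_3\mathbf 1_{\Sigma_1\cup\Sigma_2}$ contains an eigenvector $\theta=\theta_e+\theta_o$ with $\tau>0$, where $\theta_e,\theta_o$ are its even and odd parts. Since $\sigma\theta$ has eigenvalue $-\tau$, we have $\ip{\nu\theta_e,\theta_e}=\ip{\nu\theta_o,\theta_o}$. As $\nu(2)>\nu(1)$, it follows that $\ip{\theta,\sigma\theta}=\|\theta_e\|^2-\|\theta_o\|^2>0$. Hence \eqref{eq:orth} gives $b_0=0$.
\end{proof}

\begin{lemma}\label{lem:definite}
There are an integer $k$ and a series $\Theta$ of linear maps from $\bA$ to decaying $W^k$-valued functions, each of whose $k$ components solves \eqref{eq:block}, such that $\Theta^{\lambda^0}=0$ and
\[
q(\lambda):=q_0(\lambda)+[\Theta^\lambda(0),\Theta^\lambda(0)]
\]
is negative definite on $\bJ'$.
\end{lemma}

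\begin{proof}
For $j\ge1$, let $\fS_j$ be the span of $\fS_{j-1}$ and its products with the entries of $\mathsf r$. Let $Z_j\subset\bJ'$ be its annihilator. By Lemmas \ref{lem:generate} and \ref{lem:reflect}, $Z_s=0$ for some $s$. Define
\[
q_j(\lambda)=\sum_{\mu,w}\big[(\mu\Theta_w)^\lambda(0),\,(\mu\Theta_w)^\lambda(0)\big],\qquad 1\le j\le s,
\]
where $\mu$ and $w$ run over bases of $\fS_{j-1}$ and $W_+$. For $\lambda\in Z_{j-1}$, the $W_+$-components $\mu^\lambda w$ vanish, and the $W_-$-components are $(\mu\,\mathsf rw)^\lambda$. So $q_j$ is nonpositive on $Z_{j-1}$, and its null space there is $Z_j$.

We use Finsler's lemma, which follows from compactness of the unit sphere: if a form $Q$ is nonpositive and $Q'$ is negative definite on the null space of $Q$, then $Q+\eta Q'$ is negative definite for small $\eta>0$. Descending from $j=s$ to $j=0$, we obtain numbers $\eta_j>0$ such that $q_0+\sum_{j\ge1}\eta_jq_j$ is negative definite on $\bJ'$. Let $\Theta$ have the components $\sqrt{\eta_j}\,\mu\Theta_w$.
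\end{proof}

We extend $\Theta$ to $\bA\times\cN$ so that it does not depend on $m$.

\subsection{Construction of the model}
\label{sec:construction}

\begin{proposition}\label{prop:construction}
There is a finite-dimensional $O(3)$-invariant space $V\subset X$, containing $E$ and the ranges of all coefficients of $\cU$ and $\cP$, and a series $\Psi$ of maps from $\bA\times\cN$ to $V$-valued layers, with $\cT\Psi=0$ in $V^*$, such that $\cG=\cU\cC+\Psi|_{z=0}$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\cG_0(a,m)=\rho+m$ if $\kappa=0$;
\item $[\cG(a,m),1]=[m,1]$;
\item $[\cG^\lambda,\cG^\lambda]<0$ for all nonzero $\lambda\in\bJ'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the spaces.} Choose increasing finite-dimensional $O(3)$-invariant spaces $V_j'$ with dense union in $X$, such that $V_1'$ contains $E$ and the ranges of the coefficients of $\cU$ and $\cP$. Every layer is a limit in $\bD$ of $V'_j$-valued functions: mollify in $z$ with a one-sided kernel, and then project orthogonally in $X$.

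For small $\delta>0$, let $\chi_{i,\varrho}$ be the indicator function of the shell $\varrho+(i-1)\delta<|v|<\varrho+i\delta$, normalized in $H$. Then
\[
\iota_\delta(w_1,\dots,w_k)(v)=\sum_{i=1}^k\sum_{\varrho=1}^3w_i(\varrho v/|v|)\,\chi_{i,\varrho}(v)
\]
is an $O(3)$-equivariant isometry $W^k\to H$. As $\delta\to0$, the functions $\iota_\delta w$ have bounded support and tend weakly to $0$. So $K\iota_\delta w\to0$, and the matrices of $v_i$ and $L$ on $\iota_\delta W^k$ converge to those of $v_i$ and $\nu$ on $W^k$.

Choose $\delta_j\to0$ so fast that, with $\iota_j=\iota_{\delta_j}$, the forms $\ip{\cdot,\cdot}$, $\ip{v_i\cdot,\cdot}$, $\ip{\nu\cdot,\cdot}$ and $\ip{L\cdot,\cdot}$ have norm at most $1/j$ on $V_j'\times\iota_jW^k$. Set $V_j=V_j'+\iota_jW^k$. The two summands are then asymptotically orthogonal in $X$. Testing with each of them shows that the coefficients of $\cT\iota_j\Theta$ tend to $0$ in $\|\cdot\|_{\gamma,V_j^*}$.

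\emph{Step 2: the layers.} For large $j$, we construct $V_j$-valued series $\Psi_j$ with $\cT\Psi_j=0$ in $V_j^*$ such that, coefficientwise,
\begin{equation}\label{eq:Psi}
\|\Psi_j-\Phi-\iota_j\Theta\|_{\gamma,X}\to0,\qquad \int_0^\infty\ip{\Psi_j-\Phi,\ell}\rd z=0\quad(\ell\in\Lambda).
\end{equation}
For $\kappa=0$ we take the constant term to be $0$. Consider any other coefficient, and suppose that the lower ones are defined. Start from a $V_j'$-valued approximation of $\Phi_\beta$, plus $\iota_j\Theta_\beta$. Its residual in the equation of order $\beta$ tends to $0$ in $\|\cdot\|_{\gamma,V_j^*}$. By Lemma \ref{lem:solve}, the residual can be removed by a correction that tends to $0$ in $\|\cdot\|_{\gamma,X}$. The three integrals in \eqref{eq:Psi} then tend to $0$.

By Lemma \ref{lem:ell}, there are three homogeneous layers whose integrals against $\Lambda$ are linearly independent. By the same argument, they are limits of exact homogeneous solutions in $V_j$. Adding a combination of the latter, with coefficients tending to $0$, makes the integrals in \eqref{eq:Psi} vanish. This completes the induction.

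The resulting coefficients are exponential polynomials in $z$, and so they have traces. To see this, split off the $E$-component and diagonalize the flux form on $V_j\cap X_0$ with respect to the positive form $L$. Put $\cG_j=\cU\cC+\Psi_j|_{z=0}$. Then (a) holds.

\emph{Step 3: the fluxes.} Testing the equation with $1$ gives
\[
[\Psi_j|_{z=0},1]=\sum_{i=0}^2D_i\int_0^\infty\ip{\Psi_j,v_i}\rd z ,
\]
and the same identity holds for $\Phi$. By \eqref{eq:Psi} and Lemma \ref{lem:wall}(b), $[\cG_j(a,m),1]=[\cF(a,m),1]=[m,1]$. This is (b).

Fix $\lambda$, and put $p=(\cU\cC)^\lambda\in V_j$ and $\psi_j=\Psi_j^\lambda$. Testing the equation with $p$ and $\psi_j$ gives
\[
[\cG_j^\lambda,\cG_j^\lambda]=[p,p]+2\int_0^\infty\big\langle((L+\xi)\Psi_j)^\lambda,\ p+\psi_j\big\rangle\rd z .
\]
Insert \eqref{eq:Psi} and let $j\to\infty$. The terms without $\iota_j\Theta$ converge to the same expression for $\Phi$, which is $q_0(\lambda)$. The terms linear in $\iota_j\Theta$ tend to $0$ by weak convergence. The quadratic terms converge to $[\Theta^\lambda(0),\Theta^\lambda(0)]$, by \eqref{eq:block}. So the limit is $q(\lambda)$. Since $\bJ'$ is finite-dimensional, Lemma \ref{lem:definite} gives (c) for large $j$.
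\end{proof}

We now define the model. By (a) and (b), $\cG^{\lambda^0}=1$ is orthogonal to every $\cG^\lambda$ for the flux form. Together with (c), this shows that $\{\cG^\lambda:\lambda\in\bJ\}$ is a nonpositive subspace containing $1$. We choose
\begin{equation}\label{eq:model}
\bB_V\supset\{\cG^\lambda:\lambda\in\bJ\}\quad\text{maximal nonpositive in }V,\qquad \sG\,m=\cG(0,m).
\end{equation}
Then $(V,\bB_V,\sG)$ is a stable wall model.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:wall}}
\label{sec:error}
We now substitute $D=\eps(\partial_t,\partial_{x_1},\partial_{x_2})$ and $\partial_z=\eps\partial_{x_3}$. When a function is paired with a series applied to a constant vector, the derivatives in the series act on the function. We write $w=O(\eps^s)$ if $w$ and each of its tangential derivatives are bounded by $C\eps^s(1+t)^{3/2}$ in $L^2((0,t)\times\Omega)$, or in $L^2((0,t)\times\T^2)$ for functions on a wall. An identity between series in $D$, applied to a function that is $O(\eps^s)$, holds up to $O(\eps^{n+s})$.

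\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying \eqref{eq:stability} to $f-(1-x_3)m_0-x_3m_1$ gives $f=O(1)$ in $X$. The equation then gives $v_3\partial_{x_3}f=O(\eps^{-1})$ in $X^*$. So the traces of $f$ are $O(\eps^{-1/2})$ in $Y$.

\emph{Step 1: the fluid part of $f$.} The form $\varpi(e,\tilde e)=\omega(\cU e,\cU\tilde e)$ on $E$ is nondegenerate at $D=0$. So there is a series $\Pi:Y\to E$ with $\varpi(\Pi g,e)=\omega(g,\cU e)$, and it commutes with $\sigma$. Put
\[
\tilde f=f-\eps\cP h,\qquad c=\Pi\tilde f .
\]
Then $\tilde f=f$ near the walls, and $\cT\tilde f=\eps v_3\,\cU\cQ h+O(\eps^n)$. For constant $e$, \eqref{eq:U} says that $\cT\cU e=-v_3\,\cU\cA e$. So \eqref{eq:Green} gives $\varpi(\cA e,\tilde e)=-\varpi(e,\cA\tilde e)$ and
\[
\partial_z\varpi(c,e)=\eps\,\varpi(\cQ h,e)-\varpi(c,\cA e)+O(\eps^n).
\]
Hence $\partial_zc=\cA c+\eps\cQ h+O(\eps^n)$. The $V$-valued function $f^{\rm b}=\cU c+\eps\cP h$ therefore satisfies
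\begin{equation}\label{eq:fb}
\cT f^{\rm b}=\eps h+O(\eps^n)\quad\text{in }X^* .
\end{equation}

\emph{Step 2: the wall values of $c$.} By symmetry it suffices to treat $x_3=0$. Let $\chi(x_3)$ be a smooth cutoff that equals $1$ near $0$ and is supported in $[0,1/2)$, away from the support of $h$. For constant $\tilde a\in\bA$, integrate \eqref{eq:Green} over $z>0$ with $g=\chi f$ and $\tilde g=\Phi(\tilde a,0)$. The term containing the derivative of $\chi$ is exponentially small. In the other term only derivatives $D^\beta$ with $|\beta|=n$ remain, and the norm of $f$ in $L^2(\mathrm dz)$ is $O(\eps^{-1/2})$. Thus, at the wall,
\[
\omega\big(f,\Phi(\tilde a,0)\big)=O(\eps^{n-1/2}).
\]
The function $f-\cF(0,m_0)$ and the coefficients of $\cF(\tilde a,0)$ lie in $\bB$. So $\omega(f-\cF(0,m_0),\cF(\tilde a,0))=0$ by \eqref{eq:B}. Expanding and using Lemma \ref{lem:wall}(c), we obtain
\begin{equation}\label{eq:dual}
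\varpi\big(c|_{x_3=0}-\cC(0,m_0),\ \cC(\tilde a,0)\big)=O(\eps^{n-1/2}).
\end{equation}
In the same way, $\varpi(\cC(\cdot,0),\cC(\cdot,0))=0$ as a series.

By Lemma \ref{lem:wall}(a), $\cC_0(\bA,0)$ has dimension $4$. It is therefore a Lagrangian subspace of $(E,\omega)$, and $\omega$ pairs it nondegenerately with any complement $E'$. The series $(a,e')\mapsto\cC(a,0)+e'$ from $\bA\times E'$ to $E$ is invertible. Applying its inverse to $c|_{x_3=0}-\cC(0,m_0)$ defines functions $a$ and $e'$ on the wall, both $O(\eps^{-1/2})$. By \eqref{eq:dual}, $\varpi(e',\cC(\tilde a,0))=O(\eps^{n-1/2})$ for all $\tilde a$. Inverting this series as well gives $e'=O(\eps^{n-1/2})$. We conclude that
\begin{equation}\label{eq:cwall}
c|_{x_3=0}=\cC(a,m_0)+O(\eps^{n-1/2}).
\end{equation}

\emph{Step 3: two approximate solutions.} Let $(\cU\cC)$ denote the truncated product. By \eqref{eq:cwall}, the $V$-valued function $\eta=(\cU\cC)(a,m_0)-f^{\rm b}|_{x_3=0}$ is $O(\eps^{n-1/2})$. Define
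\begin{align*}
f^{\rm app}&=f^{\rm b}+\chi\big(\Phi(a,m_0)|_{z=x_3/\eps}+\eta\big)+\cdots,\\
u^{\rm app}&=f^{\rm b}+\chi\big(\Psi(a,m_0)|_{z=x_3/\eps}+\eta\big)+\cdots,
\end{align*}
where the dots stand for the mirror terms at $x_3=1$. Both functions vanish for $t\le0$. With the jet $\lambda=(D^\beta a)_{|\beta|<n}$, their values at $x_3=0$ are
\begin{equation}\label{eq:traces}
f^{\rm app}=\cF^\lambda+\cF(0,m_0),\qquad u^{\rm app}=\cG^\lambda+\sG(D)m_0 .
\end{equation}
By Lemma \ref{lem:wall}(b) and \eqref{eq:model}, they satisfy \eqref{eq:Maxwell} and \eqref{eq:momentBC} exactly.

By \eqref{eq:fb} and the equations for $\Phi$ and $\Psi$, both $\cT f^{\rm app}-\eps h$ and $\cT u^{\rm app}-\eps h$ are $O(\eps^{n-1/2})$, in $X^*$ and $V^*$ respectively. Dividing by $\eps$ and applying \eqref{eq:stability}, we find that
\begin{equation}\label{eq:err}
\|f-f^{\rm app}\|_{L^2((0,t)\times\Omega;X)}+\|u-u^{\rm app}\|_{L^2((0,t)\times\Omega;X)}\le C(1+t)^{5/2}\eps^{n-3/2}.
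\end{equation}
The same bound holds for all tangential derivatives, and hence also pointwise in time. Finally,
\begin{equation}\label{eq:diff}
f^{\rm app}-u^{\rm app}=\chi\,(\Phi-\Psi)(a,m_0)|_{z=x_3/\eps}+\cdots .
\end{equation}
A layer evaluated at $x_3/\eps$ has norm at most $C\eps^{1/2}e^{-\gamma\delta/\eps}$ in $L^2(x_3>\delta)$, and $a=O(\eps^{-1/2})$. Since $n=N+2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
By the equations, $v_3\partial_{x_3}$ applied to the two differences in \eqref{eq:err} obeys the same bound with an additional factor $\eps^{-1}$, in $X^*$ and $V^*$ respectively. By the trace inequality, the trace of $f-f^{\rm app}$ in $Y$ and the wall fluxes of $u-u^{\rm app}$ are bounded by $C(1+t)^{5/2}\eps^{n-2}$.

If $[\cG^\lambda,V]=0$, then $\lambda$ is a multiple of $\lambda^0$ by Proposition \ref{prop:construction}, and $[1,v_3]=1$ gives $\lambda=0$. So there is a linear map $\Gamma:V\to\bJ$, depending only on the fluxes of its argument, with $\Gamma\cG^\lambda=\lambda$. By \eqref{eq:traces}, the jet $\hat\lambda=\Gamma(u|_{x_3=0}-\sG(D)m_0)$ differs from $\lambda$ by at most $C(1+t)^{5/2}\eps^N$. Replace $\lambda$ by $\hat\lambda$ in \eqref{eq:diff} and in the first formula of \eqref{eq:traces}. This amounts to defining
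\begin{align*}
\cK w&=(\Phi-\Psi)^{\Gamma w},&\cK'm&=(\Phi-\Psi)(0,m)-\cK\sG m,\\
\cR w&=\cF^{\Gamma w},&\cR'm&=\cF(0,m)-\cR\sG m .
\end{align*}
Omitting $\chi$ in \eqref{eq:diff} causes an exponentially small error, and the estimate follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:slip}}
\label{sec:proofcor}
In both problems, the affine solutions are $\exp(zJ)c$ with $c\in E$, by Lemma \ref{lem:split}. For $c=\cC_0(a,0)$, the layers $\Phi_0(a,0)$ and $\Psi_0(a,0)$ complete this function to a solution of the kinetic problem and of the model, respectively.

Conversely, take a solution of either problem. By subtracting one of those just described, we may assume $c\in\cN$. Its layer takes values in $X_0$, so the vanishing of the mass flux gives $c\in\Eev$. The flux form of its trace is then that of the layer. This is positive unless the layer vanishes, while the boundary condition makes it nonpositive. So the layer vanishes, and $c$ satisfies the boundary condition.

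Since $[c,c]=0$, the vector $c$ is orthogonal to all of $\bB$ or $\bB_V$, and in particular to $\cC_0(\bA,0)$. As $c$ is even, this says $\omega(c,\cC_0(\bA,0))=0$. The space $\cC_0(\bA,0)$ is Lagrangian, so it contains $c$. Both sets of far fields are therefore equal to $\exp(zJ)\,\cC_0(\bA,0)$.\qed

\section{Conclusions}
\label{sec:conclusion}
For the linearized hard-sphere gas between plane walls, stability places no limit on the order of accuracy of a finite moment system. Theorem \ref{thm:main} gives a maximal dissipative boundary condition with error $O(\eps^N)$ for every $N$, and Theorem \ref{thm:wall} recovers the Knudsen layer to the same order. No derivative of the unknowns is needed at the wall, since the required derivatives are encoded in the wall values of the moments.

The proof gives no useful bound on $\dim V$. It also does not show that the boundary condition satisfies Onsager's reciprocal relations, or that it is invariant under rotations about the normal. For curved walls, grazing trajectories affect the layer expansion itself \cite{Sone,WuGuo}. That case and the nonlinear equation are not covered by our argument.

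\end{document}
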